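\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Marked orbits and the $K$-theory of non-maximal isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamaker, Keilthy, Patrias, Webster, Zhang and Zhou derived a Littlewood-Richardson rule for the $K$-theory of $OG(n,2n+1)$ from shifted Hecke insertion.
We give a cancellation-free rule that applies to every orthogonal and symplectic Grassmannian, maximal or not.
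It expands the product of any two Pfaffian Schubert classes in the full Schubert basis.
In the maximal case, every Schubert class is Pfaffian.
The proof combines transition equations with a $K$-theoretic form of Brion's formula for spherical orbits.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{HKPWZZ}, Hamaker, Keilthy, Patrias, Webster, Zhang and Zhou attach a symmetric function to each shifted shape and show that these functions multiply, up to sign, like the Schubert classes in the $K$-theory of $OG(n,2n+1)$.
The heart of their theorem is a Littlewood-Richardson rule, which agrees with those of Clifford, Thomas and Yong~\cite{CTY} and Buch and Samuel~\cite{BS}.
Our aim is to remove the hypothesis that the isotropic subspaces are maximal.

Let $Y$ be the Grassmannian of isotropic $k$-planes in an orthogonal or symplectic vector space.
Brion proved that the structure constants of $K(Y)$ alternate in sign~\cite{Br02}, but much less is known about their values when $k$ is not maximal.
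There are Pieri rules in cohomology~\cite{BKT,Triple}, and Ravikumar computed $K$-theoretic Pieri coefficients as signed sums~\cite{Rav}.
The recent general rules of Lam~\cite{Lam} and of Spink and Tewari~\cite{ST} concern cohomology in type $A$.

Call a Schubert variety in $Y$ \emph{Pfaffian} if it has the form
\[
\{U\in Y:\ \dim (U\cap A_i)\ge i \text{ for } 1\le i\le \ell\},
\]
where $A_1\subset\dots\subset A_\ell$ are isotropic.
The classes of these varieties are given by Pfaffians~\cite{And}.
When $k$ is maximal, all Schubert varieties are Pfaffian.
For smaller $k$, a product of two Pfaffian classes can involve classes that are not Pfaffian, and we determine all of its coefficients.

We begin with a statement about an arbitrary flag variety $G/B$.
A subgroup of $G$ is \emph{spherical} if it has finitely many orbits on $G/B$.

\begin{thm}\label{t:orbit}
Let $Z$ be an orbit of a spherical subgroup whose closure has rational singularities.
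The coefficient of the Schubert class $\mo^u$ in $[\mo_{\overline Z}]$ is $(-1)^{\ell(u)-\codim Z}$ times the number of $u$-walks from $Z$, in the sense of Definition~\ref{def:walk}.
\end{thm}

The cohomological version is due to Brion~\cite{Br01}, and Knutson gave a M\"obius function formula for multiplicity-free subvarieties~\cite{Kn}.
We handle multiplicities by equipping orbits with local systems, as in the Hecke modules of Mars and Springer~\cite{MS}.

Wyser observed that Brion's formula computes the classes of Richardson varieties stable under a spherical Levi subgroup~\cite{Wy}.
We show that a product of two Pfaffian classes is the pullback of such a class from a larger flag variety.
The pullback is then expanded by transitions.
This gives our main result.

\begin{thm}\label{t:main}
In the $K$-theory of any orthogonal or symplectic Grassmannian, let $\mo_\lambda$ and $\mo_\mu$ be Pfaffian Schubert classes of codimensions $d(\lambda)$ and $d(\mu)$.
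Then
\[
\mo_\lambda\cdot\mo_\mu=\sum_w(-1)^{\ell(w)-d(\lambda)-d(\mu)}\,c^w_{\lambda,\mu}\,\mo^w,
\]
where $c^w_{\lambda,\mu}$ is the number of $(\lambda,\mu)$-paths ending at $w$, in the sense of Definition~\ref{def:path}.
\end{thm}

We know of no cancellation-free formula in the literature that covers these products in the $K$-theory of a non-maximal Grassmannian.
Theorem~\ref{thm:LR} proves more, namely a rule on a family of partial flag varieties that interpolates between the maximal Grassmannian and $G/B$.
For $OG(k,2n)$ and $IG(k,2n)$, and hence for $OG(n,2n+1)\cong OG(n+1,2n+2)$, the paths are made of explicit moves on signed matchings and signed permutations.
For the remaining odd orthogonal Grassmannians, the first part of a path lies in a finite graph that we describe only in terms of orbits.
We do not obtain a rule for two arbitrary Schubert classes.

Transition equations in the classical types are due to Billey~\cite{Bil} in cohomology and to Marberg~\cite{Mar} in $K$-theory.
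The idea of stopping them at a prescribed descent appears in work of Knutson and Yong~\cite{KY} and of Tamvakis~\cite{Tam}.

Section~2 defines the Pfaffian classes and realizes them as pullbacks.
In Section~3 we introduce walks and prove Theorem~\ref{t:orbit}.
Section~4 translates walks into the language of clans.
Section~5 treats transitions and proves Theorem~\ref{t:main}.

\section{Isotropic flags and Pfaffian classes}

\subsection{Signed permutations and Schubert classes}

Fix $n\ge2$.
Let $V_n$ be $\C^{2n+1}$ with a symmetric form (type $B$), $\C^{2n}$ with an alternating form (type $C$), or $\C^{2n}$ with a symmetric form (type $D$).
Choose a basis $e_{\pm1},\dots,e_{\pm n}$, together with $e_0$ in type $B$, such that $\langle e_i,e_j\rangle\ne0$ exactly when $j=-i$.
Let $G$ be the identity component of the isometry group.

For $0\le m<n$, let $X_n^m$ be the variety of isotropic flags
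\[
U_0\supset U_1\supset\dots\supset U_m,\qquad \dim U_i=n-i.
\]
In type $D$ we require $U_0$ to lie in the family of $\spn(e_1,\dots,e_n)$.
Thus $X_n^0$ is the maximal Grassmannian and $X_n^{n-1}=G/B$.
Pulling back from the Grassmannian of the subspaces $U_m$ to $X_n^m$, or from $X_n^m$ to $G/B$, is injective on $K$-theory and sends Schubert classes to Schubert classes.
We treat these maps as inclusions.

The Weyl group $W_n$ consists of signed permutations, with an even number of negative entries in type $D$.
We write $\bar a$ for $-a$.
Acting on the right, $s_i$ exchanges positions $i$ and $i+1$ for $i\ge1$.
The generator $s_0$ exchanges positions $-1$ and $1$ in types $B$ and $C$, and positions $-1$ and $2$ in type $D$.
The length $\ell(w)$ is the number of inversions of $w(1)\cdots w(n)$ plus a term that depends only on the set of these entries.
The \emph{last descent} $r(w)$ is the largest $r\ge1$ with $w(r)>w(r+1)$, or $0$ if there is none.

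Consider the Borel subgroup fixing all the spaces $\spn(e_{-j}:j>i)$.
The closure of its orbit through the flag $U_i=\spn(e_{w(j)}:j>i)$ is a Schubert variety of codimension $\ell(w)$, and $\mo^w$ denotes the class of its structure sheaf.
The $\mo^w$ with $r(w)\le m$ form a basis of $K(X_n^m)$.

We use the following standard facts, valid for any semisimple $G$; see~\cite{Br05}.
Schubert varieties are Cohen-Macaulay.
A nonempty intersection of two opposite Schubert varieties, called a Richardson variety, is reduced and irreducible of the expected codimension.
It has rational singularities, and its class is the product of the two Schubert classes.
Finally, each simple reflection $s$ gives a $\PP^1$-bundle $p_s:G/B\to G/P_s$, and $\partial_s=p_s^*p_{s*}$ satisfies
\begin{equation}\label{eq:dem}
\partial_s\mo^w=\begin{cases}\mo^{ws}&\text{if }ws<w,\\ \mo^w&\text{if }ws>w.\end{cases}
\end{equation}

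\subsection{Pfaffian classes}

Let $\lambda=(\lambda_1>\dots>\lambda_\ell>0)$ be a strict partition with $\ell=\ell(\lambda)$ parts.
Set $d(\lambda)=|\lambda|$ in types $B$ and $C$, and $d(\lambda)=|\lambda|-\ell$ in type $D$.
Let $F_0\supseteq F_1\supseteq\cdots$ be isotropic subspaces with $\dim F_j=\max(n-j,0)$.
In type $D$, take $F_0$ in the family for which $\dim(U_0\cap F_0)\equiv\ell\pmod 2$.

\begin{defn}
Write $p_i=\min(\lambda_i-1,m)$ and $q_i=\lambda_i-1-p_i$.
The \emph{Pfaffian class} $\mo_\lambda^{(m)}\in K(X_n^m)$ is the class of the structure sheaf of
\[
\Omega_\lambda=\{U_\bullet\in X_n^m:\ \dim(U_{p_i}\cap F_{q_i})\ge i\text{ for }1\le i\le\ell\}.
\]
\end{defn}

To produce a point of $\Omega_\lambda$, choose a flag $K_1\subset\dots\subset K_\ell$ with $\dim K_i=i$ and $K_i\subseteq F_{q_i}$, and then choose $U_0,\dots,U_m$ in turn so that $K_i\subseteq U_{p_i}$.
These choices form a tower of bundles with irreducible fibers.
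Since $\Omega_\lambda$ is stable under a Borel subgroup, it is therefore a Schubert variety or empty.

If every part of $\lambda$ exceeds $m$, the conditions involve only $U_m$.
In type $D$ we may also append a part $1$, which imposes no new condition but switches the family of $F_0$.
In this way we obtain every Pfaffian class of the introduction, with $k=n-m$.
For $m=0$ in type $B$, the class $\mo^{(0)}_\lambda$ is the class $\mo_\lambda$ of~\cite{HKPWZZ}.

At the other extreme, suppose $\lambda_1\le m+1$.
Then $\Omega_\lambda$ depends only on the maximal isotropic subspace $E=F_0$, and we write it as $\Omega_\lambda(E)$.
Say that a complete flag \emph{jumps} at $i$ for $E$ if $U_{i-1}\cap E\ne U_i\cap E$.
The flags that jump exactly at the parts of $\lambda$ form one orbit of the parabolic subgroup $P_E$ fixing $E$.
This orbit has codimension $d(\lambda)$, and its closure is $\Omega_\lambda(E)$.

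\subsection{Adding trivial steps to a flag}

We now show that every Pfaffian class comes from this second extreme.
Let $N>n$ and $M=m+N-n$.
In $V_N\supset V_n$, put $T_j=\spn(e_i:i>n+j)$.
Define an embedding $\iota:X_n^m\to X_N^M$ by sending $U_\bullet$ to
\[
U_0\oplus T_0\supset\dots\supset U_m\oplus T_0\supset U_m\oplus T_1\supset\dots\supset U_m\oplus T_{N-n}.
\]

\begin{lem}\label{lem:iota}
The ring homomorphism $\iota^*$ has the following properties.
\begin{enumerate}
\item If $r(w)\le m$, then $\iota^*\mo^w$ is $\mo^w$ for $w\in W_n$ and is $0$ otherwise.
\item For $m<r\le M$, the line bundle $\iota^*(U_{r-1}/U_r)$ is trivial.
\item If $\lambda_1\le M+1$, then $\iota^*\mo_\lambda^{(M)}=\mo_\lambda^{(m)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The composite of $\iota$ with the projection to $X_N^m$ is the standard embedding, so (1) is the usual stability of Schubert classes.
The bundle in (2) is $T_{r-m-1}/T_{r-m}$.

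For (3), let $E\subset V_N$ be a general maximal isotropic subspace, of the family prescribed by $\lambda$ in type $D$.
Let $F_j$ be the projection of $E\cap(V_n\oplus T_j)$ to $V_n$.
We have $V_n\oplus T_0=T_0^\perp$, so $F_j$ is isotropic.
As $E$ is general, $E\cap T_0=0$ and $\dim F_j=\max(n-j,0)$.
The projection identifies $(U_p\oplus T_q)\cap E$ with $U_p\cap F_q$.
Hence $\iota^{-1}\Omega_\lambda(E)=\Omega_\lambda$ as sets.

By Kleiman's transversality theorem, this preimage is empty or generically reduced of codimension $d(\lambda)$.
Since $\Omega_\lambda(E)$ is Cohen-Macaulay, the preimage is Cohen-Macaulay and the higher Tor sheaves vanish.
It is therefore reduced, and its structure sheaf represents the pullback.
\end{proof}

\section{Walks on marked orbits}

In this section $G$ is any complex semisimple group and $H$ is a spherical subgroup.

\subsection{Ascents and twists}

The stabilizer in $H$ of a point of $G/B$ lies in a Borel subgroup, so its group of components is abelian.
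Equivariant local systems on an orbit correspond to representations of this finite group, and so they are sums of systems of rank one.
A \emph{marked orbit} is a pair $\xi=(Z,\chi)$, where $Z$ is an $H$-orbit and $\chi$ is an equivariant local system of rank one on $Z$.
There are finitely many marked orbits.
We identify $Z$ with the pair in which $\chi$ is trivial.

Let $s$ be a simple reflection and $p=p_s$.
Let $Z^+$ be the orbit that is dense in $p^{-1}p(Z)$.
The stabilizer of a point of $p(Z)$ has finitely many orbits on the fiber $\PP^1$, and an infinite subgroup of $PGL_2$ preserves no finite set of three or more points.
This leaves two cases.

If $Z\ne Z^+$, then $Z\to p(Z)$ is a covering of degree one or two.
We call $s$ an \emph{ascent} of $\xi$.
The \emph{successors} of $\xi$ under $s$ are the pairs $(Z^+,\chi')$, where $\chi'$ runs over the rank one summands of $(p^*p_*\chi)|_{Z^+}$.
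Counted with multiplicity, there are one or two of them.

If $Z=Z^+$, then the fibers of $Z\to p(Z)$ are copies of $\PP^1$, $\C$ or $\C^*$.
We call $s$ a \emph{twist} of $\xi$ if $\chi$ has nontrivial monodromy on these fibers.
A twist has no successors.

\begin{defn}\label{def:walk}
For each $u$ in the Weyl group, fix a reduced word $u=s_{i_l}\cdots s_{i_2}s_{i_1}$.
A \emph{$u$-walk} from $\xi_0$ is a sequence of marked orbits $\xi_0,\xi_1,\dots,\xi_l$ such that:
\begin{enumerate}
\item $s_{i_j}$ is an ascent or a twist of $\xi_{j-1}$, for each $j$;
\item $\xi_j$ is either $\xi_{j-1}$ or one of its successors under $s_{i_j}$, for each $j$;
\item the orbit underlying $\xi_l$ is open in $G/B$.
\end{enumerate}
Successors are counted with multiplicity.
\end{defn}

\subsection{The class of a local system}

Let $Z$ be a smooth irreducible locally closed subvariety of a smooth projective variety $X$, and let $\chi$ be a local system on $Z$ with finite monodromy.
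Choose a finite Galois covering of $Z$, with group $\Gamma$, that trivializes $\chi$.
Then $\chi$ is a representation of $\Gamma$.
Choose a smooth projective $\Gamma$-equivariant compactification $\widetilde Z$ of the covering on which the map to $X$ extends to a morphism $f$.
Define
\[
\cl{Z,\chi}=\sum_j(-1)^j\big[(R^jf_*\mo_{\widetilde Z}\otimes\chi)^\Gamma\big]\in K(X).
\]

This does not depend on the choices.
Indeed, two compactifications are dominated by a third, and a birational morphism $g$ of smooth projective varieties has $Rg_*\mo=\mo$.
One may also enlarge the covering, because quotient singularities are rational.
Moreover, $\cl{Z,\chi}$ is additive in $\chi$ and is unchanged when $Z$ is replaced by a dense open subset.
If $\chi$ is trivial and $\overline Z$ has rational singularities, then $\cl{Z,\chi}=[\mo_{\overline Z}]$.

We need a theorem of Koll\'ar~\cite[Theorem 7.1]{Kol}.
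It implies that $Rg_*\mo=\mo$ for any surjective morphism $g$ of smooth projective varieties whose general fiber is $\PP^1$.

\begin{lem}\label{lem:step}
For every marked orbit $\xi$ and simple reflection $s$,
\[
(\partial_s-1)\cl{\xi}=
\begin{cases}
\sum_{\xi'}\cl{\xi'}-\cl{\xi}&\text{if $s$ is an ascent or a twist of $\xi$},\\
0&\text{otherwise},
\end{cases}
\]
where $\xi'$ runs over the successors of $\xi$ under $s$.
\end{lem}

\begin{proof}
Write $\xi=(Z,\chi)$ and $p=p_s$.
We first claim that
\begin{equation}\label{eq:push}
p_*\cl{Z,\chi}=\cl{p(Z),p_*\chi},
\end{equation}
where $p_*\chi$ is the ordinary direct image of the local system.
If $Z\to p(Z)$ is finite, compute both sides with one Galois covering of $p(Z)$ that factors through $Z$.
Then $p_*\chi$ is an induced representation, and \eqref{eq:push} is Frobenius reciprocity.

Otherwise, take a Galois covering $Z_1\to Z$ with group $\Gamma$ that trivializes $\chi$.
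Let $\Gamma_0\subseteq\Gamma$ be the monodromy group of a fiber of $Z\to p(Z)$, which is a normal subgroup.
The map $Z_1\to p(Z)$ factors through a Galois covering $Z_2\to p(Z)$ with group $\Gamma/\Gamma_0$.
The fibers of $Z_1\to Z_2$ are connected finite coverings of $\PP^1$, $\C$ or $\C^*$, so they are rational curves.
Compactify equivariantly to get a morphism $g:\widetilde Z_1\to\widetilde Z_2$.
Koll\'ar's theorem gives $Rg_*\mo=\mo$, and $\Gamma_0$ acts trivially on this sheaf.
Since $p_*\chi$ is the representation $\chi^{\Gamma_0}$, we again obtain \eqref{eq:push}.

By flat base change, it follows that
\[
\partial_s\cl{\xi}=\cl{p^{-1}p(Z),p^*p_*\chi}=\cl{Z^+,(p^*p_*\chi)|_{Z^+}}.
\]
For an ascent, this is the sum over the successors.
For a twist, $p_*\chi=0$.
In the remaining case $Z^+=Z$ and $(p^*p_*\chi)|_Z=\chi$.
\end{proof}

Theorem~\ref{t:orbit} is a special case of the next result.

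\begin{thm}\label{thm:walks}
Let $\xi=(Z,\chi)$ be a marked orbit, and let $a_u(\xi)$ be the number of $u$-walks from $\xi$.
Then
\[
\cl{\xi}=\sum_u(-1)^{\ell(u)-\codim Z}\,a_u(\xi)\,\mo^u.
\]
In particular, $a_u(\xi)$ does not depend on the chosen reduced word.
\end{thm}

\begin{proof}
Write $[\phi]_x$ for the coefficient of $\mo^x$ in a class $\phi$.
If $xs>x$, then \eqref{eq:dem} gives $[\phi]_{xs}=[(\partial_s-1)\phi]_x$.
Therefore
\[
[\phi]_u=\big[(\partial_{s_{i_l}}-1)\cdots(\partial_{s_{i_1}}-1)\phi\big]_{\mathrm{id}}.
\]
Take $\phi=\cl{\xi}$ and expand using Lemma~\ref{lem:step}.
The coefficient of $\mo^{\mathrm{id}}$ is the generic rank, which for the class of a marked orbit is $1$ if the orbit is open and $0$ if not.
So the surviving terms are the $u$-walks, and each step with $\xi_j=\xi_{j-1}$ contributes a factor $-1$.
Every other step raises the dimension by one.
Hence there are exactly $\ell(u)-\codim Z$ such factors.
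\end{proof}

\section{Marked clans}

\subsection{The orbit of a pair of partitions}\label{ss:pair}

Fix $n$, $m$ and strict partitions $\lambda,\mu$.
Choose $N>n+2\max(\lambda_1,\mu_1)$, and in type $D$ require $N\equiv\ell(\lambda)+\ell(\mu)\pmod2$.
From now on $G$ is the group of $V_N$.

Choose maximal isotropic subspaces $E,E'\subset V_N$ with $E\cap E'=0$.
In type $D$ we have $\dim(U_0\cap E)+\dim(U_0\cap E')\equiv N\pmod 2$, so we can and do take $E$ and $E'$ in the families prescribed by $\lambda$ and $\mu$.
The parabolic subgroups $P_E$ and $P_{E'}$ are opposite, and
\[
H=P_E\cap P_{E'}\cong GL_N
\]
is spherical in all three types~\cite{Kr}.
The intersection $\Omega_\lambda(E)\cap\Omega_\mu(E')\subseteq G/B$, if nonempty, is an $H$-stable Richardson variety.
We write $Z_{\lambda,\mu}$ for its dense orbit, which has codimension $d(\lambda)+d(\mu)$.
Should the intersection be empty, we agree that there are no walks from $Z_{\lambda,\mu}$.
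By Theorem~\ref{t:orbit},
\begin{equation}\label{eq:big}
\mo_\lambda^{(M)}\cdot\mo_\mu^{(M)}=\sum_{u\in W_N}(-1)^{\ell(u)-d(\lambda)-d(\mu)}\,a_u(Z_{\lambda,\mu})\,\mo^u .
\end{equation}
The left side lies in $K(X_N^M)$, so only elements with $r(u)\le M$ occur.

The rest of this section makes the walks in \eqref{eq:big} explicit in types $C$ and $D$.

\subsection{Moves on clans}

\begin{defn}
A \emph{clan} is a partial matching of the positions $\pm1,\dots,\pm N$ by arcs, with a sign $+$ or $-$ at each unmatched position.
We require that negating positions preserves the set of arcs and reverses all signs.
An arc $\{c,-c\}$ is \emph{central}, and central arcs are forbidden in type $D$.
A \emph{marked clan} is a clan in which some of the central arcs are marked.
\end{defn}

Let $\pi$ be the involution of positions given by the arcs.
Let $\theta$ act as $1$ on $E$ and as $-1$ on $E'$.
Then $\theta$ lies in the Lie algebra $\mathfrak g$, and $H$ is its centralizer.
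A flag \emph{has clan $\gamma$} if $V_N$ has a basis $f_{\pm1},\dots,f_{\pm N}$ such that:
\begin{itemize}
\item $\langle f_i,f_j\rangle\neq0$ exactly when $j=-i$, and $U_i=\spn(f_j:j>i)$;
\item $\theta f_i\in\C f_{\pi(i)}$ for all $i$, and $\theta f_i=\pm f_i$ when position $i$ has the sign $\pm$.
\end{itemize}
Every flag has a unique clan, and the flags with a given clan form an $H$-orbit~\cite{MO}.

The stabilizer of such a flag is the product of its diagonal part, in the basis $(f_i)$, and a connected unipotent group~\cite{RS}.
Its component group is thus a product of groups of order two, one for each central arc $\{c,-c\}$.
The corresponding generator $\tau_c$ negates $f_c$ and $f_{-c}$.
We mark this arc when $\chi(\tau_c)=-1$.
This records marked orbits by marked clans.

\begin{prop}\label{prop:moves}
Let $s$ be a simple reflection, and let $a<b$ be the positions it exchanges, namely $(i,i+1)$, $(-1,1)$ or $(-1,2)$.
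Then $s$ is an ascent of a marked clan in exactly the following cases, where each change is made together with its mirror image.
\begin{enumerate}
\item Positions $a,b$ carry opposite signs. The successor replaces these by an unmarked arc.
\item The type is $C$, and $\{a,-b\}$ and $\{b,-a\}$ are arcs. The two successors replace these by the central arcs at $a$ and $b$, either both marked or both unmarked.
\item Positions $a,b$ do not both carry signs, $\pi(a)\ne-b$, and $\pi(a)<\pi(b)$. The successor exchanges positions $a$ and $b$, with marks following their arcs.
\end{enumerate}
There are no twists in type $D$.
In type $C$, $s_0$ is a twist exactly when $\{1,-1\}$ is a marked arc.
For $i\ge1$, $s_i$ is a twist exactly when $i$ and $i+1$ both lie on central arcs and just one of these is marked.
\end{prop}

\begin{proof}
Let $\eps_i$ be the weight of $f_i$, and let $\alpha$ be the simple root of $s$, which is $\eps_b-\eps_a$.
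Conjugation by $\theta$ acts on the roots as $\pi$.
The fiber of $p_s$ through our flag is the set of lines in the plane $\Pi=\spn(f_a,f_b)$.

We recall the following from~\cite{RS}.
If $\pi\alpha$ is negative, the orbit is dense in the fiber, and it omits just one point unless $\pi\alpha=-\alpha$.
If $\pi\alpha$ is positive and differs from $\alpha$, the orbit meets the fiber in one point, and permuting the basis by $s$ gives a flag in the dense orbit.
The latter situation is case (3).

Suppose $\pi\alpha=\alpha$.
Then either $a,b$ both carry signs, or $\{a,-b\}$ is an arc.
For equal signs, $H$ contains an $SL_2$ that is transitive on the fiber.
For opposite signs, the two eigenlines of $\theta$ in $\Pi$ give different clans, and every other line gives the arc $\{a,b\}$.
This is case (1).

In cases (1) and (3) the covering has degree one, so the successor carries the restriction of $\chi$ to a smaller stabilizer.
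The generators $\tau_c$ of the old central arcs are unchanged.
A new central arc appears only for $s_0$ in case (1).
Its generator lies in a connected torus of the old stabilizer, so it is unmarked.

If $\{a,-b\}$ is an arc, the form $\langle\theta x,y\rangle$ is nondegenerate on $\Pi$.
Its isometry group lies in $H$, acting contragrediently on $\spn(f_{-a},f_{-b})$.
In type $D$ the form is alternating, and this group is transitive on the fiber.
In type $C$ it is symmetric.
Our orbit then meets the fiber in the two isotropic lines, and all other lines give central arcs at $a$ and $b$.
The character $\chi$ is the action on the tensor product of the lines $U_{c-1}/U_c$ for marked $c>0$.
These lines are constant on the fiber, so $\chi$ extends to a character $\chi_1$ of the stabilizer of the fiber, with $\chi_1(\tau_a)=\chi_1(\tau_b)=1$.
Hence $p_*\chi=\chi_1\oplus\chi_1\sigma$, where $\sigma$ is the sign of the permutation of the two isotropic lines.
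Both $\tau_a$ and $\tau_b$ interchange these lines, which gives case (2).

Finally, a twist requires the orbit to meet the fiber in $\C^*$, so $\pi\alpha=-\alpha$.
The underlying clan is then the result of move (1) or (2).
A connected one-dimensional torus of $H$ is transitive on this $\C^*$.
Its stabilizer is trivial after move (1) with $a\ne-b$, is $\{1,\tau_1\}$ after move (1) with $a=-b$, and is $\{1,\tau_a\tau_b\}$ after move (2).
The monodromy is the restriction of the character to this stabilizer.
\end{proof}

An orbit is open exactly when it has no ascents, so condition (3) of Definition~\ref{def:walk} can also be read from the clan.

\subsection{The starting clan}

Label the positions $1,\dots,N$ as follows.
Write $+$ at each part of $\lambda$ that is not a part of $\mu$, and $-$ at each part of $\mu$ that is not a part of $\lambda$.
Write a left parenthesis at each common part, and a right parenthesis at every other position.
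Join matching parentheses by arcs.
By the choice of $N$, only right parentheses remain, say at $c_1<c_2<\cdots$.
In type $C$, join $c_j$ to $-c_j$.
In type $D$ their number is even, and we join $c_{2j-1}$ to $-c_{2j}$.
Complete the result by symmetry to a clan $\gamma(\lambda,\mu)$, with no marks.

\begin{lem}\label{lem:start}
In types $C$ and $D$, the orbit $Z_{\lambda,\mu}$ has clan $\gamma(\lambda,\mu)$.
\end{lem}

\begin{proof}
Take a flag with clan $\gamma(\lambda,\mu)$.
The dimension of $U_i\cap E$ is the number of plus signs and entire arcs lying in positions greater than $i$, and similarly for $E'$ with minus signs.
So the flag jumps at the parts of $\lambda$ for $E$ and at the parts of $\mu$ for $E'$.
It remains to show that its $H$-orbit has codimension $d(\lambda)+d(\mu)$.

Let $\mathfrak n$ be the nilradical of the Borel subalgebra fixing the flag, and let $\mathfrak u,\mathfrak u'$ be the nilradicals of the Lie algebras of $P_E,P_{E'}$.
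Then $\mathfrak p=\mathfrak u\oplus\mathfrak u'$ is the set of elements of $\mathfrak g$ that anticommute with $\theta$.
Left multiplication by $\theta$ is $1$ on $\mathfrak u$ and $-1$ on $\mathfrak u'$.
The conormal spaces to the orbits of $H$, $P_E$ and $P_{E'}$ are $\mathfrak n\cap\mathfrak p$, $\mathfrak n\cap\mathfrak u$ and $\mathfrak n\cap\mathfrak u'$.
The last two have dimensions $d(\lambda)$ and $d(\mu)$.
Thus it suffices to show that $\theta A\in\mathfrak n$ for each $A\in\mathfrak n\cap\mathfrak p$.

Suppose $f_b$ occurs in $Af_a$.
We must show that $\pi(b)>a$.
We have $a<b$, and also $\pi(a)<\pi(b)$ because $A=-\theta A\theta$.
These inequalities exclude $\pi(b)=a$.
If $\pi(b)<a$, then the arcs $\{\pi(a),a\}$ and $\{\pi(b),b\}$ cross.
In $\gamma(\lambda,\mu)$ this happens only in type $D$, and only with $\pi(b)=-a$.
But then $f_{-a}$ occurs in $\theta Af_a$, which is impossible for an element $\theta A$ of the orthogonal Lie algebra.
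\end{proof}

\begin{ex}\label{ex:D}
In type $D$, let $\lambda=\mu=(3,1)$.
The clan $\gamma(\lambda,\mu)$ has arcs $\{1,2\}$ and $\{3,4\}$, and no $s_i$ with $i\ge4$ ever becomes an ascent.
Recording a clan by $\pi(1)\pi(2)\pi(3)\pi(4)$, the available moves are
\[
2143\xrightarrow{s_2}3412\xrightarrow{s_1,s_3}4321\xrightarrow{s_0}\bar3\bar4\bar1\bar2\xrightarrow{s_2}\bar2\bar1\bar4\bar3,
\qquad
3412\xrightarrow{s_0}\bar4\bar3\bar2\bar1\xrightarrow{s_1,s_3}\bar3\bar4\bar1\bar2 .
\]
There is one walk for each of $s_2s_0s_1s_2$, $s_2s_0s_3s_2$ and $s_2s_0s_3s_1s_2$, and there are no others.
The third walk stays at $3412$ when it reads $s_1$.
All three elements have last descent $2$.
So on $OG(n-2,2n)$ with $n\ge4$, the class of subspaces meeting a fixed maximal isotropic subspace satisfies
\[
\big(\mo^{(2)}_{(3,1)}\big)^2=\mo^{\bar12\bar34}+\mo^{\bar34\bar12}-\mo^{\bar14\bar32}.
\]
Only the first term is Pfaffian.
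\end{ex}

\section{Transitions and a Littlewood-Richardson rule}

\subsection{Transitions}

We return to all three types.
For $r\ge1$ and $i\ne0,\pm r$, let $t_{i,r}\in W_N$ be the reflection exchanging $i$ with $r$ and $-i$ with $-r$.
In types $B$ and $C$, let $t_{0,r}$ exchange $r$ with $-r$.
In type $C$, let $\mathcal R_r$ be the list
\[
t_{-N,r},\ \dots,\ t_{-1,r},\ t_{0,r},\ t_{1,r},\ \dots,\ t_{r-1,r},
\]
in which the index $-r$ is skipped.
In type $D$ we delete $t_{0,r}$ from this list.
In type $B$ we instead add a second copy of $t_{0,r}$ at the front.

\begin{defn}
Let $u\in W_N$ have last descent $r\ge1$.
Let $j$ be the largest position with $u(j)<u(r)$, and put $v=ut_{j,r}$, so that $\ell(v)=\ell(u)-1$.
A \emph{transition} from $u$ is a nonempty subsequence $t_1,\dots,t_p$ of $\mathcal R_r$ such that $\ell(vt_1\cdots t_i)=\ell(v)+i$ for all $i$.
Its \emph{result} is $u'=vt_1\cdots t_p$, and we write $u\to u'$.
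Subsequences using different places in the list are different transitions.
\end{defn}

We derive the transition equation in the form we need from the Chevalley formula of Lenart and Postnikov~\cite[Theorem 6.1]{LP}, which we now state.
For a reflection $t$, let $B_t$ be the operator, acting on the right, that sends $\mo^x$ to $\mo^{xt}$ if $\ell(xt)=\ell(x)+1$ and to $0$ otherwise.
Given a weight $\omega$, take a general point $z$ of the fundamental alcove.
List in order the hyperplanes $\langle\,\cdot\,,\alpha^\vee\rangle\in\mathbb Z$, with $\alpha>0$, crossed by the segment from $z$ to $z-\omega$.
Multiplication by the line bundle of weight $\omega$ is the product, in this order, of the operators $1\pm B_{s_\alpha}$.
The sign is that of $\langle\omega,\alpha^\vee\rangle$.

\begin{lem}\label{lem:trans}
If $u\in W_N$ has last descent $r$ with $m<r\le M$, then
\[
\iota^*\mo^u=\sum_{u\to u'}(-1)^{\ell(u')-\ell(u)}\,\iota^*\mo^{u'}.
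\]
Each result $u'$ has either $r(u')<r$, or $r(u')=r$ and $u'(r)<u(r)$.
\end{lem}

\begin{proof}
The line bundle $\mathcal L=(U_{r-1}/U_r)^*$ has weight $\eps_r$.
Take $z$ near the origin with $0<z_1<\dots<z_N$, and put $z_0=0$ and $z_{-i}=-z_i$.
Follow the point $z-\tau\eps_r$ for $0\le\tau\le1$.
For $i<r$, it crosses a hyperplane for $t_{i,r}$ at time $z_r-z_i$.
In type $B$, where the coroot of $t_{0,r}$ is $2\eps_r$, it crosses another one for $t_{0,r}$ at time $z_r+\frac12$.
For $i>r$, it crosses one for $t_{i,r}$ at time $1-(z_i-z_r)$, and only these last crossings have negative sign.
So multiplication by $\mathcal L$ is $PQ$, where $P$ is the product of the operators $1+B_t$ over $\mathcal R_r$ in reverse order, and
\[
Q=(1-B_{t_{N,r}})\cdots(1-B_{t_{r+1,r}}).
\]
Since $B_t^2=0$, the inverse $P^{-1}$ is the product of the operators $1-B_t$ over $\mathcal R_r$ in order.

The entries of $v$ increase after position $r$, and $v(j)$ is the first of them to exceed $v(r)$.
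Hence $j$ is the only $i>r$ with $\ell(vt_{i,r})=\ell(v)+1$.
Also $u(i)<u(r)$ for $r<i<j$.
It follows that $\mo^vQ=\mo^v-\mo^u$.
Multiplying the class $\mo^vP^{-1}$ by $\mathcal L$ therefore gives
\begin{equation}\label{eq:trans}
\mo^v-\mo^u=[\mathcal L]\cdot\Big(\mo^v-\sum_{u\to u'}(-1)^{\ell(u')-\ell(u)}\mo^{u'}\Big).
\end{equation}

The classes $\mo^v$, $\mo^u$ and $[\mathcal L]^{-1}$ lie in $K(X_N^r)$, so the sum in \eqref{eq:trans} does as well.
Its terms cannot cancel, since their signs depend only on length.
Thus $r(u')\le r$ for every result $u'$.
Each reflection in a transition lowers the entry in position $r$, so $u'(r)<v(r)<u(r)$.
Finally, apply $\iota^*$ to \eqref{eq:trans} and use Lemma~\ref{lem:iota}(2).
\end{proof}

\subsection{The rule}

Keep $N$ and $Z_{\lambda,\mu}$ as in Section~\ref{ss:pair}.

\begin{defn}\label{def:path}
Let $w\in W_n$ satisfy $r(w)\le m$.
A \emph{$(\lambda,\mu)$-path} ending at $w$ consists of an element $u\in W_N$, a $u$-walk from $Z_{\lambda,\mu}$, and a possibly empty sequence of transitions
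\[
u=u_0\to u_1\to\dots\to u_t=w
\]
such that $r(u_i)>m$ for all $i<t$.
Let $c^w_{\lambda,\mu}$ be the number of these paths.
\end{defn}

In types $C$ and $D$, the walk starts at the clan $\gamma(\lambda,\mu)$ and follows Proposition~\ref{prop:moves}.

\begin{thm}\label{thm:LR}
In types $B$, $C$ and $D$, for all $0\le m<n$ and all strict partitions $\lambda,\mu$, the following holds in $K(X_n^m)$:
\[
\mo^{(m)}_\lambda\cdot\mo^{(m)}_\mu=\sum_{\substack{w\in W_n\\ r(w)\le m}}(-1)^{\ell(w)-d(\lambda)-d(\mu)}\,c^w_{\lambda,\mu}\,\mo^w .
\]
In particular, $c^w_{\lambda,\mu}$ does not depend on $N$.
\end{thm}

\begin{proof}
Apply the ring homomorphism $\iota^*$ to \eqref{eq:big}.
By Lemma~\ref{lem:iota}(3), the left side becomes $\mo^{(m)}_\lambda\cdot\mo^{(m)}_\mu$.
On the right, repeatedly use Lemma~\ref{lem:trans} on every term whose last descent exceeds $m$.
The pair $(r(u),u(r(u)))$ decreases lexicographically at each step and $W_N$ is finite, so the process stops.
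The signs telescope, and each remaining term $\iota^*\mo^w$ has sign $(-1)^{\ell(w)-d(\lambda)-d(\mu)}$.
By Lemma~\ref{lem:iota}(1), the terms with $w\notin W_n$ vanish.
The others equal $\mo^w$ and are indexed by the $(\lambda,\mu)$-paths.
\end{proof}

Taking $m=n-k$, with $\lambda$ and $\mu$ indexing classes on the Grassmannian of $k$-planes, proves Theorem~\ref{t:main}.
The case $m=0$ gives all structure constants of $K(OG(n,2n+1))$, which are the numbers computed in~\cite[Section 4]{HKPWZZ}.
Here one may use type $B$ directly.
One may also use type $D$ in rank $n+1$, after adding $1$ to every part and, if necessary, appending a part $1$ to make the number of parts even.

\begin{ex}
We continue Example~\ref{ex:D}, now with $m=0$.
For $u=\bar34\bar12$ we have $r=2$ and $v=\bar32\bar14$.
The transitions are $(t_{-3,2})$, $(t_{1,2})$ and $(t_{-3,2},t_{1,2})$, with results $\bar31\bar24$, $2\bar3\bar14$ and $1\bar3\bar24$.
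The first two lead on to $\bar4\bar213$ and the third to $\bar4\bar312$.
These index the shifted shapes $(3,1)$ and $(3,2)$ for the odd orthogonal Grassmannian.
Treating the other two terms in the same way, and indexing by shifted shapes as in~\cite{HKPWZZ}, we find for $n\ge4$ that
\[
\mo_{(2)}\cdot\mo_{(2)}=\mo_{(4)}+2\mo_{(3,1)}-\mo_{(3,2)}-2\mo_{(4,1)}+\mo_{(4,2)}\qquad\text{in }K(OG(n,2n+1)).
\]
\end{ex}

\begin{remark}
One would like a rule for every pair of Schubert classes on a non-maximal Grassmannian.
A class that is not Pfaffian constrains both $U\cap F_j$ and $U^\perp\cap F_j$.
Lemma~\ref{lem:iota}(3) trades the flag $F_\bullet$ for a single subspace $E$ only for conditions of the first kind, and this trade is what produces a spherical group.
Our argument therefore does not reach the general case.
\end{remark}

\end{document}
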